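\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\iP}{i\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}[1][\it{Proof}]{\noindent\textbf{#1. } }{$\square$\medskip}

\begin{document}

\title{Realizing lattices as injective profiles of simple domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
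L\'opez-Permouth and Simental identified the injective profile of a ring with an interval in its lattice of linear filters, and deduced that it is modular and coatomic. We prove a converse to their description. For a perfect field $k$, the intervals in the profiles of $k$-algebras are exactly the submodule lattices of modules over $k$-algebras. Moreover, each such lattice, with one new greatest element, is the entire profile of a simple principal right ideal domain with two simple modules. This classifies the profiles with a single coatom for algebras over fields, and the linearly ordered profiles for all rings. The proof constructs simple domains with a prescribed hereditary category of modules of finite length. A variant of the construction gives a right PCI domain that is not left Ore, so the PCI property is not left-right symmetric.
\end{abstract}

\section{Introduction and preliminaries}

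All rings are associative and unital, and modules are right modules except where a side is named. The letter $k$ stands for a perfect field. Since prime fields are perfect, every algebra over a field is an algebra over such a $k$. Unadorned tensor products are over $k$, and $k$ acts centrally on all bimodules. We write $\Sub(M)$ for the lattice of submodules of $M$, and $\mathcal{L}^{+}$ for a lattice $\mathcal{L}$ with a new greatest element adjoined.

The injectivity domain of a module $M$ is the class of those $N$ for which $M$ is $N$-injective. Following L\'opez-Permouth and Simental \cite{LS}, we call the lattice $\iP(R)$ of all injectivity domains of $R$-modules the {\it (right) injective profile} of $R$. A {\it Wisbauer class} is a class of modules closed under submodules, quotients and direct sums. The main theorem of \cite{LS} and its corollary read as follows.

\begin{proposition}[{\cite[Theorem 2.9, Corollary 2.10]{LS}}]\label{source}
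The members of $\iP(R)$ are the Wisbauer classes that contain all semisimple modules. Hence $\iP(R)$ is isomorphic to the lattice of linear filters containing the maximal right ideals, and to the lattice of fully invariant submodules containing the socle in a suitable injective module $\overline{E}$. It is modular and coatomic.
\end{proposition}

This leaves open which lattices occur. In \cite{LS} the profile is computed for right artinian rings and shown to have one coatom for right uniform rings. It is also shown there that a nontrivial well-ordered profile has type $\alpha+2$, and the finite chains and $\omega+2$ are realized. Rings whose profile has at most two elements are said to have {\it no right middle class}. They were introduced by Er, L\'opez-Permouth and S\"okmez \cite{ELS}, and studied further by Aydo\u{g}du and Sara\c{c} \cite{AS} and by Sara\c{c} \cite{Sarac}. We know of no general realization theorem in this literature.

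Our main result, Theorem \ref{main}, is that $\Sub(M)^{+}$ is the profile of a simple principal right ideal domain for {\it every} module $M$ over a $k$-algebra. There is no restriction on cardinality and no chain condition. This determines the intervals in profiles of $k$-algebras, the profiles of $k$-algebras that have one coatom, and the linearly ordered profiles of arbitrary rings (Theorem \ref{chains}). For right noetherian rings the extra top element cannot be omitted (Proposition \ref{top}). We do not classify the profiles with several coatoms.

The method also answers a question about the two-element profile. A ring is {\it right PCI} if its cyclic modules not isomorphic to the ring are injective. Cozzens \cite{Cozzens} gave the first examples that are not semisimple. Faith \cite{Faith} proved that all such examples are simple right Ore domains, and Damiano \cite{Damiano} proved that they are right noetherian. Whether a right PCI domain must be left PCI is a long-standing question; see Jain, Lam and Leroy \cite{JLL}. Corollary \ref{pci} gives a negative answer.

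Our rings lie between a free algebra and its free field. We rely on the localization theory of Cohn and Schofield, who also constructed simple principal ideal domains with unusual one-sided behaviour \cite{CS}. Let $F$ be a free associative $k$-algebra on any set. The {\it inner rank} of a matrix over $F$ is the least $r$ such that the matrix factors through $F^r$. An $n\times n$ matrix $\alpha$ is {\it full} if its inner rank is $n$. In that case $T_\alpha=F^n/\alpha F^n$ is called a {\it torsion module}. An {\it atom} is a noninvertible full matrix that is not a product of two noninvertible square matrices. We use the following known facts. For (1)--(3) see \cite[Chapters 3, 5 and 7]{Cohn}, and for (4) see \cite[Section 2]{Schofield} or \cite{AHS}.

\begin{proposition}\label{free}
Let $F$ be a free $k$-algebra.
\begin{enumerate}
\item The universal localization $Q$ of $F$ at the full matrices is a division ring containing $F$. The inner rank of a matrix over $F$ is its rank over $Q$. Each element of $Q$ has the form $\gamma\alpha^{-1}\beta$, with $\alpha$ full, $\gamma$ a row and $\beta$ a column over $F$.
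\item The torsion modules form an exact abelian subcategory of $\Mod\text{-}F$, closed under extensions, whose objects have finite length in it. Its simple objects are the $T_\alpha$ with $\alpha$ an atom. Every noninvertible full matrix is a product of atoms.
\item The endomorphism ring of a torsion module is finite-dimensional over $k$.
\item If $F_\Sigma$ is the universal localization at a set $\Sigma$ of atoms, then $F_\Sigma/F$ is a directed union of finite extensions of modules $T_\alpha$ with $\alpha\in\Sigma$.
\end{enumerate}
\end{proposition}

We record some formal consequences. Torsion modules are finitely presented, so by (2) their directed unions form an exact abelian subcategory $\T(F)$ of $\Mod\text{-}F$, which is a locally finite Grothendieck category. By (4), it contains $Q/F$ and $F_\Sigma/F$. The kernel of $F_\Sigma\to Q$ is isomorphic to that of $F_\Sigma/F\to Q/F$. If nonzero, it would contain some $T_\alpha$ with $\alpha\in\Sigma$, whereas $\alpha$ is invertible over $F_\Sigma$. Thus
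\begin{equation}\label{loc}
F_\Sigma\subseteq Q\qquad\text{and}\qquad Q/F_\Sigma\in\T(F).
\end{equation}

Call an $F$-module $E$ {\it divisible} if $\Ext^1_F(T_\alpha,E)=E^n/E^n\alpha$ vanishes for all full $\alpha$, or equivalently for all atoms. Every member of $\T(F)$ has a continuous filtration with torsion factors. Hence, if $E$ is divisible and $N'/N\in\T(F)$, every homomorphism $N\to E$ extends to $N'$.

Finally, if $F'$ is obtained from $F$ by adjoining free variables, then $F$ is a retract of $F'$. So a matrix over $F$ is full, or invertible, over $F'$ exactly when it is so over $F$. In particular $Q$ is contained in the free field $Q'$ of $F'$.

\section{Simple domains with prescribed modules of finite length}

\begin{definition}
Let $\Lambda$ be a $k$-algebra. A nonzero Wisbauer class $\C$ of left $\Lambda$-modules is admissible if its cyclic members have finite length and every quotient of an injective object of $\C$ is injective in $\C$.
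\end{definition}

Fix an admissible class $\C$. It is a Grothendieck category in which $\Ext^2$ vanishes. By Baer's criterion, injectivity in $\C$ can be tested on inclusions of modules of finite length. Our goal is a domain whose modules of finite length are dual to those in $\C$. We will obtain it from an action of a free algebra on an injective object of $\C$.

\begin{definition}
Let $F$ be a free $k$-algebra. An $F$-object is a $\Lambda$-$F$-bimodule $P$ that belongs to $\C$ as a $\Lambda$-module. For a full $n\times n$ matrix $\alpha$, put
\[ \ker_P\alpha=\{v\in P^n: v\alpha=0\}\cong\Hom_F(T_\alpha,P). \]
We call $P$ tame if $\ker_P\alpha$ has finite length over $\Lambda$ for every atom $\alpha$, and hence for every full $\alpha$. An extension $P\subseteq P'$ of $F$-objects is conservative if $\ker_{P'}\alpha=\ker_P\alpha$ for every atom $\alpha$ over $F$.
\end{definition}

Note that an extension is conservative whenever $P'/P$ is free over $F$. We will adjoin variables one at a time, so we need atoms to remain atoms. The next lemma, a simple case of Cohn's inertia phenomenon, guarantees this. It uses the coproduct $G=Q*_k k[y]$, graded by degree in $y$. Its component of degree $d$ is $G_d=QyQ\cdots yQ\cong Q^{\otimes(d+1)}$. The free algebra $F\langle y\rangle=F*_k k[y]$ is the graded subring with components $F^{\otimes(d+1)}$.

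\begin{lemma}\label{atoms}
An atom over $F$ is an atom over $F\langle y\rangle$.
\end{lemma}
\begin{proof}
Let the atom $\alpha$ equal $\beta\gamma$, with $\beta,\gamma$ square over $F\langle y\rangle$. In degree zero we get $\alpha=\beta_0\gamma_0$. Put $u=\beta_0^{-1}\beta$ and $v=\gamma\gamma_0^{-1}$. These are matrices over $G$ with $uv=1$ and $u_0=v_0=1$. For $d\geq1$, the entries of $u_d$ lie in $Q\otimes F^{\otimes d}$, those of $v_d$ lie in $F^{\otimes d}\otimes Q$, and these two spaces intersect in $F^{\otimes(d+1)}$. Since $u_d+v_d=-\sum_{0<i<d}u_iv_{d-i}$, induction on $d$ shows that $u$ and $v$ have entries in $F\langle y\rangle$. This ring embeds in a division ring, so also $vu=1$. One of $\beta_0,\gamma_0$ is invertible over $F$. Hence one of $\beta=\beta_0u$ and $\gamma=v\gamma_0$ is invertible over $F\langle y\rangle$.
\end{proof}

The following lemma is where we use that $k$ is perfect and that $\Ext^2$ vanishes in $\C$.

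\begin{lemma}\label{hull}
Every $F$-object $P$ has a conservative extension that is divisible over $F$ and injective in $\C$.
\end{lemma}
\begin{proof}
We describe two conservative extensions. For the first, embed $P$ in an injective object $I$ of $\C$, and push out the multiplication $P\otimes F\to P$ along $P\otimes F\subseteq I\otimes F$. We get $P\subseteq P'$ with $P'/P\cong(I/P)\otimes F$ free over $F$. As a map of $\Lambda$-modules, the inclusion $P\to P'$ factors through $I$.

For the second, fix an $n\times n$ atom $\alpha$. Put $T=T_\alpha$ and $\Delta=\End_F(T)$, a division algebra. Let $W=\Ext^1_F(T,P)=P^n/P^n\alpha$, which is a $\Lambda$-$\Delta$-bimodule. Since $\Ext^2_{\C}(W,\ker_P\alpha)=0$, the sequence
\[ 0\to\ker_P\alpha\to P^n\to P^n\alpha\to0 \]
is the pullback along $P^n\alpha\subseteq P^n$ of an extension in $\C$. Thus there are $B\in\C$ containing $P^n$ and a $\Lambda$-map $h:B\to P^n$ such that $h(v)=v\alpha$ for $v\in P^n$ and $h$ induces an isomorphism $B/P^n\to W$.

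The sub-bimodule $N=P^n\otimes F^n+B\otimes\alpha F^n$ of $B\otimes F^n$ has quotient $W\otimes T$. The rules
\[ v\otimes x\mapsto vx,\qquad b\otimes\alpha x\mapsto h(b)x \]
agree on the intersection $P^n\otimes\alpha F^n$ of the two summands, so they define a bimodule map $N\to P$. Pushing out gives an exact sequence of $F$-objects
\[ 0\to P\to P''\to W\otimes T\to0. \]
Its connecting map $\Hom_F(T,W\otimes T)=W\otimes\Delta\to W$ sends $w\otimes1$ to $w$, by the second rule. It is $\Delta$-linear, so it is the multiplication map.

By Proposition \ref{free}(3) and perfectness, $\Delta$ is separable over $k$. A separability idempotent gives a $\Lambda$-$\Delta$-linear section $s:W\to W\otimes\Delta$ of the multiplication. Pull back along $s\otimes_\Delta T$ to obtain
\[ 0\to P\to P'\to W\otimes_\Delta T\to0. \]
The connecting map is now the identity of $W$. Therefore $\Hom_F(T,P')=\Hom_F(T,P)$, and $\Ext^1_F(T,P)\to\Ext^1_F(T,P')$ is zero. The latter means $P^n\subseteq(P')^n\alpha$. Over $F$, the quotient $P'/P$ is a direct sum of copies of $T$, so it receives no nonzero map from a simple torsion module not isomorphic to $T$. Hence $P\subseteq P'$ is conservative.

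Apply the second construction successively for all atoms, taking unions at limits, and then apply the first. Repeat this process $\omega$ times. The union is a conservative, divisible extension. Every map into it from a $\Lambda$-module of finite length factors through an injective object of $\C$, so it is injective in $\C$.
\end{proof}

Next we show that a new variable can be made to act in a prescribed way on a submodule of finite length, without losing tameness.

\begin{lemma}\label{variable}
Let $P$ be a tame $F$-object, $U\leq P$ a $\Lambda$-submodule of finite length, and $\varphi:U\to P$ a $\Lambda$-map. Put $F'=F\langle y\rangle$. There is a tame $F'$-object $P'\supseteq P$, conservative over $F$, such that $uy=\varphi(u)$ for all $u\in U$. If $\varphi=0$, then $\ker_{P'}y=U$.
\end{lemma}
\begin{proof}
Let $P'$ be the quotient of $P\otimes_FF'=P\oplus(P\otimes yF')$ by the sub-bimodule generated by the elements $u\otimes y-\varphi(u)$. Choose a $k$-subspace $H$ with $P=U\oplus H$, and a basis $(h_j)$ of $H$. As an $F$-module,
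\[ P'=P\oplus(H\otimes yF'). \]
The second summand is the free $F'$-module on the $h_j\otimes y$, and $(u+h)y=\varphi(u)+h\otimes y$ for $u\in U$, $h\in H$. All assertions except tameness follow.

Let $\alpha$ be full over $F'$. Adding an identity block and multiplying by invertible matrices does not change its kernel up to isomorphism. By Higman's linearization trick we may therefore assume $\alpha=\alpha_0+\alpha_1y$, where $\alpha_0$ is $n\times n$ over $F$ and $\alpha_1$ is over $k$. Let $C$ be the space of rows $c\in k^n$ with $c\alpha_1\in(F')^n\alpha$. Choose an idempotent matrix $\varepsilon$ over $k$ with row space $C$, and a matrix $\beta$ over $F'$ with $\varepsilon\alpha_1=\beta\alpha$. Then
\[ (1-y\beta)\alpha=\alpha_0+(1-\varepsilon)\alpha_1y
=\begin{pmatrix}\alpha_0&1-\varepsilon\end{pmatrix}\begin{pmatrix}1\\ \alpha_1y\end{pmatrix}. \]
The matrix $1-y\beta$ is full, since it becomes the identity at $y=0$. So the left side is full, and $(\alpha_0\ \ 1-\varepsilon)$ has inner rank $n$ over $F$. By Proposition \ref{free}(1), some $n$ of its columns form a full matrix $\mu$ over $F$.

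Let $v\in\ker_{P'}\alpha$. Write
\[ v=u+h+\sum_jh_j\otimes yb_j,\qquad h=\sum_jh_jc_j, \]
with $u\in U^n$, $c_j\in k^n$ and $b_j\in(F')^n$. The equation $v\alpha=0$ says
\[ (u+h)\alpha_0=-\varphi(u)\alpha_1,\qquad c_j\alpha_1+b_j\alpha=0\quad\text{for all }j. \]
Thus $c_j\in C$, so $c_j=c_j\varepsilon$ and $b_j\alpha=-c_j\beta\alpha$. Hence $b_j=-c_j\beta$. It follows that
\[ h(1-\varepsilon)=0,\qquad v=u+h-hy\beta,\qquad (u+h)\mu\in(U+\varphi(U))^n. \]
Since $P$ is tame, the preimage of $(U+\varphi(U))^n$ in $P^n$ under $\mu$ has finite length. So there is a $\Lambda$-submodule $U'\supseteq U$ of $P$, of finite length and independent of $v$, containing the coordinates of $u+h$ and hence those of $h$. The coordinates of $v$ then lie in $U'+\sum_{i,j}U'y\beta_{ij}$, which has finite length.
\end{proof}

We now attach a ring to a divisible $F$-object $E$, in the spirit of the rings of definable scalars \cite{Prest}. The group $V=\Hom_F(Q,E)$ is a $\Lambda$-$Q$-bimodule under $(gq)(x)=g(qx)$. Since $Q/F\in\T(F)$, evaluation at $1$ maps $V$ onto $E$. Let $L(E)$ be its kernel, and put
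\[ R(E)=\{q\in Q: L(E)q\subseteq L(E)\}=\{q\in Q: l(q)=0\text{ for all }l\in L(E)\}. \]
This is a subalgebra of $Q$ containing $F$. It acts on $E\cong V/L(E)$ by $\Lambda$-endomorphisms, extending the action of $F$.

\begin{lemma}\label{division}
Let $E$ be tame and divisible, let $R=R(E)$, and let $0\neq r\in R$. Then $\ker_Er=\{e\in E: er=0\}$ has finite length, and every $s\in R$ that annihilates $\ker_Er$ lies in $rR$.
\end{lemma}
\begin{proof}
Put $L=L(E)$. The kernel is $Lr^{-1}/L$, which evaluation identifies with $\{l(r^{-1}):l\in L\}$. Write $r^{-1}=\gamma\alpha^{-1}\beta$. For $l\in L$, the row $v=l(\gamma\alpha^{-1})$ satisfies $v\alpha=l(1)\gamma=0$ and $l(r^{-1})=v\beta$. So $\ker_Er\subseteq(\ker_E\alpha)\beta$, which has finite length. If $s$ annihilates the kernel, then $Lr^{-1}s\subseteq L$, that is, $r^{-1}s\in R$.
\end{proof}

\begin{definition}
An $F$-object $E$ is saturated if
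\begin{enumerate}
\item it is tame, divisible and injective in $\C$;
\item it contains an infinite direct sum of copies of each simple module in $\C$;
\item for every $\Lambda$-submodule $U\leq E$ of finite length, every $\Lambda$-map $U\to E$ is right multiplication by a nonzero element of $F$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{duality}
Let $E$ be saturated. Then $R=R(E)$ is a simple right noetherian domain, not a division ring, and $R/I$ has finite length for every nonzero right ideal $I$. The functor $U\mapsto U^*=\Hom_\Lambda(U,E)$ is a duality between the modules of finite length in $\C$ and the $R$-modules of finite length.
\end{proposition}
\begin{proof}
By (1) and (2), every module of finite length in $\C$ embeds in $E$. Write $\perp$ for annihilators between $E$ and $R$.

Let $U\leq E$ have finite length. By (3), $U^\perp\neq0$ and restriction gives $R/U^\perp\cong U^*$. If $e\in E\setminus U$, embed $(U+\Lambda e)/U$ in $E$ and apply (3) to obtain $r\in U^\perp$ with $er\neq0$. Hence $U^{\perp\perp}=U$.

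Conversely, let $I$ be a right ideal containing some $r\neq0$, and put $K=\ker_Er$. By Lemma \ref{division}, $K$ has finite length. So there are $r_1,\dots,r_m\in I$ such that $I^\perp$ is the kernel of the map $K\to E^m$, $e\mapsto(er_i)_i$. Let $s\in I^{\perp\perp}$. By injectivity there are $\varphi_i\in\End_\Lambda(E)$ with $es=\sum_i\varphi_i(er_i)$ for all $e\in K$. Choose $t_i\in F$ acting as $\varphi_i$ on $Kr_i$. Then $s-\sum_ir_it_i$ annihilates $K$, so it lies in $rR$. Thus $I^{\perp\perp}=I$.

The lattice of nonzero right ideals is therefore anti-isomorphic to the lattice of $\Lambda$-submodules of finite length of $E$. So $R/I$ has finite length for $I\neq0$, and $R$ is right noetherian and not a division ring. If $I$ is a nonzero two-sided ideal, then $I^\perp$ is stable under $R$. If $I^\perp$ contained a simple $\Lambda$-module, then by (3) it would contain all copies of that module in $E$, and by (2) it would have infinite length. Thus $I^\perp=0$ and $I=R$.

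For $U\leq E$ of finite length, the evaluation map $U\to\Hom_R(U^*,E)\cong U^{\perp\perp}$ is bijective. Therefore
\[ \Hom_R(U^*,U_1^*)\cong\Hom_\Lambda(U_1,\Hom_R(U^*,E))\cong\Hom_\Lambda(U_1,U), \]
and the functor is fully faithful. Its essential image consists of the modules isomorphic to some $R/I$ with $I\neq0$. This class is closed under quotients. It is closed under finite direct sums because the functor is additive. So it contains every $R$-module of finite length.
\end{proof}

\begin{theorem}\label{domain}
For every admissible class $\C$ there is a simple principal right ideal domain $R$, a $k$-algebra and not a division ring, such that $R/I$ has finite length for all right ideals $I\neq0$ and the category of $R$-modules of finite length is dual to the category of modules of finite length in $\C$.
\end{theorem}
\begin{proof}
We build a chain of free algebras $F_\xi$ and $F_\xi$-objects $E_\xi$ that are tame, divisible and injective in $\C$. Let $F_0=k\langle a,b\rangle$, and let $Z$ be the direct sum of $\aleph_0$ copies of each simple module in $\C$. Obtain $E_0$ by applying Lemma \ref{hull} to the tame object $Z\otimes F_0$.

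At a successor step, choose a pair $(U,\varphi)$ in $E_\xi$ as in Lemma \ref{variable}, and put $F_{\xi+1}=F_\xi\langle y_\xi\rangle$. Obtain $E_{\xi+1}$ by applying Lemma \ref{variable} and then Lemma \ref{hull} over $F_{\xi+1}$. At limit steps take unions, which are again divisible and injective in $\C$.

A matrix, or a factorization of a matrix, involves only finitely many variables. So by Lemma \ref{atoms}, an atom over $F_\xi$ remains an atom at all later stages, and its kernel never changes after stage $\xi$. An atom at a limit stage is already an atom at an earlier stage. Hence the unions are tame.

Arrange the construction in $\omega$ rounds, each running through all pairs $(U,\varphi)$ in the object present at the start of that round. Let $F$ and $E$ be the final unions. Every pair $(U,\varphi)$ in $E$ is treated, because $U+\varphi(U)$ is finitely generated. So $E$ is saturated, and Proposition \ref{duality} applies to $R=R(E)$.

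Finally, a nonzero right ideal has the form $U^\perp$. The variable $y$ adjoined for the pair $(U,0)$ is an atom, so $\ker_Ey=U$. By Lemma \ref{division}, $U^\perp=yR$.
\end{proof}

\section{The lattices that occur in injective profiles}

\begin{definition}
A class of objects of finite length in an abelian category $\mathcal{A}$ is closed if it contains the simple objects and is closed under subobjects, quotients and finite direct sums. We write $\Cl(\mathcal{A})$ for the lattice of closed classes.
\end{definition}

\begin{lemma}\label{profile}
If $R$ is obtained from $\C$ as in Proposition \ref{duality} or Theorem \ref{domain}, then $\iP(R)\cong\Cl(\C)^{+}$.
\end{lemma}
\begin{proof}
A Wisbauer class other than $\Mod\text{-}R$ does not contain $R$. So its finitely generated members, which determine it, have finite length. Conversely, given a closed class $\mathcal{X}$, the modules whose finitely generated submodules lie in $\mathcal{X}$ form a proper Wisbauer class containing the semisimple modules. By Proposition \ref{source}, $\iP(R)\cong\Cl(\Mod\text{-}R)^{+}$. The definition of a closed class is self-dual, so $\Cl(\Mod\text{-}R)\cong\Cl(\C)$.
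\end{proof}

It remains to realize submodule lattices in the form $\Cl(\C)$. We do this first for bimodules over division rings, using the familiar representations of a bimodule.

\begin{lemma}\label{species}
Let $D$ be a division $k$-algebra and $X$ a $D$-$D$-bimodule. There is an admissible class $\C$, with exactly two simple modules, such that $\Cl(\C)$ is isomorphic to the lattice of sub-bimodules of $X$.
\end{lemma}
\begin{proof}
Let $\C$ be the category of triples $(V,W,\theta)$, where $V,W$ are left $D$-spaces and $\theta:V\to X\otimes_DW$ is $D$-linear. Put $X^\vee=\Hom(X_D,D_D)$. The algebra $\Lambda=\left(\begin{smallmatrix}D&0\\X^\vee&D\end{smallmatrix}\right)$ acts on $V\oplus W$, with $f\in X^\vee$ acting by $(f\otimes1)\theta$. Using a right basis of $X$, one sees that $\Lambda$-maps are the morphisms of triples, and that $\Lambda$-submodules are the pairs $(V',W')$ with $\theta(V')\subseteq X\otimes_DW'$. So $\C$ is a Wisbauer class. Every element lies in a subtriple with $V',W'$ finite-dimensional, and the simple objects are $(D,0,0)$ and $(0,D,0)$.

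The triples $(V,0,0)$ and $(X\otimes_DW,W,\mathrm{id})$ are injective, since the functors they represent are exact. Every triple embeds in a sum of two such triples, and it is isomorphic to such a sum if $\theta$ is onto. Hence the injective objects are the triples with $\theta$ onto. This property passes to quotients, so $\C$ is admissible.

For $x\in X$ let $N_x=(D,D,d\mapsto dx)$. Let $N=(V,W,\theta)$ have finite length. Call the elements $(1\otimes\lambda)\theta(v)\in X$, for $v\in V$ and $\lambda\in\Hom_D(W,D)$, the coefficients of $N$. We claim that a closed class contains $N$ if and only if it contains $N_x$ for every coefficient $x$ of $N$.

Indeed, $N_0$ is semisimple, and for a nonzero coefficient $x$ the subquotient $(Dv,W/\ker\lambda)$ of $N$ is isomorphic to $N_x$. For the converse we may assume $V,W\neq0$. Choose bases and write $\theta(v_i)=\sum_jx_{ij}\otimes w_j$. Then $N$ is the sum of the subtriples $(Dv_i,W)$, and $(Dv_i,W)$ embeds in $\bigoplus_jN_{x_{ij}}$. This proves the claim.

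For a closed class $\mathcal{X}$, put $Y=\{x:N_x\in\mathcal{X}\}$. Since $dxd'+x'$ is a coefficient of $N_x\oplus N_{x'}$, the set $Y$ is a sub-bimodule. By the claim, $\mathcal{X}$ consists of the triples of finite length with $\theta(V)\subseteq Y\otimes_DW$. Conversely, for any sub-bimodule $Y$ these triples form a closed class, which contains $N_x$ exactly when $x\in Y$. Both correspondences preserve inclusion.
\end{proof}

The next lemma shows that bimodules over division rings already give all the lattices we need.

\begin{lemma}\label{bimodule}
Let $M$ be a module over a $k$-algebra. There are a division $k$-algebra $D$ and a $D$-$D$-bimodule $X$ whose lattice of sub-bimodules is isomorphic to $\Sub(M)$.
\end{lemma}
\begin{proof}
Regard $M$ as a left module over a $k$-algebra $A$. Let $\Z\langle A\rangle$ be the free ring on the set $A$. Let $\Gamma_0$ be the group of upper unitriangular $\Z\times\Z$ matrices over $\Z\langle A\rangle$ with finitely many nonzero entries off the diagonal. It is torsion-free and locally nilpotent. Put $\Gamma=(\Gamma_0\rtimes\langle s\rangle)\times\langle z\rangle$, where $s$ shifts the indices by one and $z$ has infinite order.

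Let $\Gamma$ act on $M'=M^{(\Z)}$, with $\Gamma_0$ acting through $\Z\langle A\rangle\to A$, with $s$ acting by the shift, and with $z$ acting trivially. A $\Gamma$-stable $k$-subspace is stable under all shifts and all operators $ae_{ji}$ with $a\in A$ and $j<i$. So the $\Gamma$-stable subspaces are exactly the $N^{(\Z)}$ with $N\in\Sub(M)$.

Let $\Gamma$ act on the rational function field $K=k(t_\gamma:\gamma\in\Gamma)$ by left translation of the indices. The action is faithful. The fixed field of $z$ is $k$, because $z$ stabilizes no finite nonempty set of variables. Let $B=K*\Gamma$ be the skew group ring. A finitely generated subgroup of $\Gamma_0$ has a series with infinite cyclic factors, so $K*\Gamma_0$ is a directed union of noetherian domains. The ring $B$ is obtained from it by two skew Laurent extensions. Hence $B$ is a left and right Ore domain. Let $D$ be its division ring of fractions.

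Make $Y=M'\otimes B$ a $B$-$B$-bimodule by
\[ c\gamma\,(m\otimes b)\,b'=\gamma m\otimes c\gamma bb'\qquad(c\in K,\ \gamma\in\Gamma). \]
We claim that its sub-bimodules are the $N'\otimes B$ with $N'\leq M'$ a $\Gamma$-stable subspace. As a $K$-$K$-bimodule, $Y$ is semisimple. Since $\Gamma$ acts faithfully on $K$, its homogeneous components are the $M'\otimes K\gamma$. A sub-bimodule $Y'$ therefore equals $\bigoplus_\gamma Y'_1\gamma$, where $Y'_1=Y'\cap(M'\otimes K)$.

The $K$-subspace $Y'_1$ is stable under conjugation by $z$, which acts as $1\otimes z$. Put $N'=Y'_1\cap M'$. If the image of $Y'_1$ in $(M'/N')\otimes K$ were nonzero, take a nonzero element of it with minimal support in a $k$-basis of $M'/N'$ and with one coefficient equal to $1$. By minimality it would be fixed by $z$, so it would lie in $M'/N'$, contrary to the definition of $N'$. Thus $Y'_1=N'\otimes K$. Conjugation by $\Gamma$ shows that $N'$ is $\Gamma$-stable, and the claim follows.

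Put $X=D\otimes_BY\otimes_BD$. Each quotient $Y/Y'=(M'/N')\otimes B$ is free over $B$ on both sides, so it embeds in $D\otimes_B(Y/Y')\otimes_BD$. Thus $Y\subseteq X$, and $DY'D\cap Y=Y'$ for every $Y'$. Every element of $X$ has the form $b_1^{-1}yb_2^{-1}$ with $y\in Y$, so every $D$-$D$-sub-bimodule $X'$ equals $D(X'\cap Y)D$. Hence $X$ and $Y$ have isomorphic lattices of sub-bimodules.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $k$ be a perfect field. The following conditions on a lattice $\mathcal{L}$ are equivalent.
\begin{enumerate}
\item $\mathcal{L}$ is isomorphic to an interval in the injective profile of a $k$-algebra.
\item $\mathcal{L}\cong\Sub(M)$ for a module $M$ over a $k$-algebra.
\item $\mathcal{L}^{+}\cong\iP(R)$ for a $k$-algebra $R$ that is a simple principal right ideal domain with exactly two simple right modules up to isomorphism.
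\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. By Proposition \ref{source}, $\iP(R)$ is isomorphic to the submodule lattice of $\overline{E}/\Soc(\overline{E})$ over the $k$-algebra $\End_R(\overline{E})^{\mathrm{op}}\otimes R$. Its intervals are the submodule lattices of subquotients.

$(2)\Rightarrow(3)$. Lemmas \ref{bimodule} and \ref{species} give an admissible class $\C$ with two simple modules and $\Cl(\C)\cong\mathcal{L}$. Apply Theorem \ref{domain} and Lemma \ref{profile}.

$(3)\Rightarrow(1)$. The lattice $\mathcal{L}^{+}$ is coatomic, so $\mathcal{L}$ has a greatest element and is an interval in $\mathcal{L}^{+}$.
\end{proof}

\begin{corollary}\label{onecoatom}
Up to isomorphism, the injective profiles of $k$-algebras that have exactly one coatom are the lattices $\Sub(M)^{+}$, with $M$ a module over a $k$-algebra. Each is the profile of a simple principal right ideal domain.
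\end{corollary}
\begin{proof}
A coatomic lattice with a single coatom $c$ is $[0,c]^{+}$. Apply Theorem \ref{main}.
\end{proof}

One might hope to realize $\Sub(M)$ itself whenever $M$ is finitely generated. This cannot be done with right noetherian rings, even for the $k[x]$-module $k[x]^2$.

\begin{proposition}\label{top}
If $N$ is a module of infinite length, then $\Sub(N\oplus N)$ is not isomorphic to the profile of a right noetherian ring.
\end{proposition}
\begin{proof}
Suppose it is isomorphic to $\iP(R)$, with $R$ right noetherian. The profile of a right artinian ring has finite length \cite[Proposition 2.13]{LS}. So $R$ is not right artinian, and it has a prime ideal $P$ with $R/P$ not semisimple. Let $\mathcal{W}$ be the least member of $\iP(R)$ containing $R/P$. It is not the bottom element.

We show that $\mathcal{W}\leq\mathcal{W}_1\vee\mathcal{W}_2$ implies $\mathcal{W}\leq\mathcal{W}_i$ for some $i$. In terms of linear filters, the hypothesis gives right ideals $I_1,I_2$ with $R/I_i\in\mathcal{W}_i$ and $I_1\cap I_2\subseteq P$. If $I_1\subseteq P$, then $R/P\in\mathcal{W}_1$. Otherwise $(I_1+P)/P$ is a nonzero quotient of $I_1/(I_1\cap I_2)\in\mathcal{W}_2$. The ideal of $R/P$ that it generates lies in $\mathcal{W}_2$, and contains a regular element by Goldie's theorem. So $R/P\in\mathcal{W}_2$.

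In $\Sub(N\oplus N)$, an element with this property lies below two of $N\oplus0$, $0\oplus N$ and the diagonal. It is therefore zero, a contradiction.
\end{proof}

\section{Linearly ordered profiles and domains without middle class}

For chains, Theorem \ref{main} gives a complete answer with no assumption on the ring. Initial segments are allowed to be empty or to be the whole set.

\begin{theorem}\label{chains}
A chain with more than one element is isomorphic to the injective profile of a ring if and only if it is isomorphic to the lattice of initial segments of a linearly ordered set with a greatest element. In that case it is the profile of a simple principal right ideal domain.
\end{theorem}
\begin{proof}
By Proposition \ref{source}, every profile is isomorphic to a submodule lattice, so it is algebraic. Its top is compact, since a directed union of filters contains the zero right ideal only if one of them does. An algebraic chain is isomorphic to the lattice of initial segments of its set of nonzero compact elements. This proves necessity.

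Conversely, let $I$ be a linearly ordered set with a greatest element, and let $I'$ be obtained by deleting that element. Let $M$ be a $k$-space with basis $(m_i)_{i\in I'}$. Regard it as a module over the algebra generated by the matrix units $m_i\mapsto m_j$ with $j\leq i$. Its submodules correspond to the initial segments of $I'$. So $\Sub(M)^{+}$ is the lattice of initial segments of $I$, and Theorem \ref{main} applies.
\end{proof}

\begin{example}
Taking $I=\alpha+1$ shows that $\alpha+2$ is a profile for every ordinal $\alpha$. So the necessary condition noted after \cite[Proposition 3.7]{LS} is sufficient. Taking for $I$ the negative integers gives a right noetherian ring whose profile is an infinite chain with no atom.
\end{example}

We end with the comparison of the two sides of a ring. Having no middle class is a symmetric condition for artinian rings, but not for a certain triangular matrix ring \cite[Corollary 2.15, Proposition 4.15]{LS}. To treat domains, we modify the construction of Section 2 so that $R(E)$ stays small at every stage.

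\begin{theorem}\label{nonore}
For every admissible class $\C$ there are a free algebra $F$ and a saturated $F$-object $E$ such that $R(E)$ is not left Ore.
\end{theorem}
\begin{proof}
Use the notation of the proof of Theorem \ref{domain}, and let $Q_\xi$ be the free field of $F_\xi$. Call a simple torsion $F_{\xi+1}$-module {\it new} if it is not presented by an atom over $F_\xi$. All simple torsion $F_0$-modules count as new. For $\eta=0$ or $\eta=\xi+1$, let $J_\eta$ be the direct sum of the injective hulls in $\T(F_\eta)$ of the new modules, one from each isomorphism class.

Fix a simple module $S\in\C$. At stage $\eta$, add the direct summand $S\otimes J_\eta$ just before applying Lemma \ref{hull}. For a simple torsion $F_\eta$-module $T$, the $\Lambda$-module $\Hom(T,S\otimes J_\eta)$ is $S\otimes\End(T)$ if $T$ is new, and is zero otherwise. By Proposition \ref{free}(3) and Lemma \ref{atoms}, the addition preserves tameness and does not change the kernels of earlier atoms. So the final object $E$ is still saturated.

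Put $R_\xi=R(E_\xi)$ and $L_\xi=L(E_\xi)$, and recall that $F_0=k\langle a,b\rangle$. We prove by induction that
\begin{equation}\label{indep}
R_\xi a\cap R_\xi b=0.
\end{equation}
The module $Q_0/F_0$ lies in $\T(F_0)$, so it embeds in a direct sum of copies of $J_0$. Also $J_0$ embeds in $E_0$ as an $F_0$-module. Hence every $q\in Q_0\setminus F_0$ has $l(q)\neq0$ for some $l\in L_0$. Thus $R_0=F_0$, and (\ref{indep}) holds for $\xi=0$.

For the successor step, let $G=Q_\xi*_kk[y]$, where $y=y_\xi$. This is the universal localization of $F_{\xi+1}$ at the atoms over $F_\xi$. By Lemma \ref{atoms} and (\ref{loc}), $G\subseteq Q_{\xi+1}$ and $Q_{\xi+1}/G\in\T(F_{\xi+1})$. This quotient is a right $Q_\xi$-space, so atoms over $F_\xi$ have zero kernel on it. All its simple subobjects in $\T(F_{\xi+1})$ are therefore new, and it embeds in a direct sum of copies of $J_{\xi+1}$. As before, we conclude that
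\[ R_{\xi+1}\subseteq G. \]

Choose a $k$-basis $\mathcal{B}_d$ of each homogeneous component $G_d$, so that $G_{d+1}=\bigoplus_{w\in\mathcal{B}_d}wyQ_\xi$. Suppose that $g:G_0\oplus\dots\oplus G_d\to E_{\xi+1}$ is $F_\xi$-linear and satisfies $g(wy)=g(w)y$ for all basis elements $w$ of degree less than $d$. We claim that $g$ extends to an $F_{\xi+1}$-linear map on $Q_{\xi+1}$.

Indeed, $E_{\xi+1}$ is divisible over $F_\xi$. So for each $w\in\mathcal{B}_d$ there is an $F_\xi$-map $g_w:Q_\xi\to E_{\xi+1}$ with $g_w(1)=g(w)y$. Set $g(wyx)=g_w(x)$ for $x\in Q_\xi$. Continuing degree by degree gives an $F_{\xi+1}$-linear map on $G$. It extends to $Q_{\xi+1}$ because $Q_{\xi+1}/G\in\T(F_{\xi+1})$. This proves the claim.

The case $d=0$ shows that every element of $L_\xi$ extends to an element of $L_{\xi+1}$. In particular, $R_{\xi+1}\cap Q_\xi\subseteq R_\xi$. Now let $r\in R_{\xi+1}$ have degree $d\geq1$ and leading component
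\[ \sum_{w\in\mathcal{B}_{d-1}}wy\,r_w,\qquad r_w\in Q_\xi. \]
Fix $w\in\mathcal{B}_{d-1}$ and $l\in L_\xi$. Define $g(wyx)=l(x)$, and let $g$ vanish on the other summands of $G_d$ and in degrees below $d$. Since $l(1)=0$, the claim extends $g$ to an element of $L_{\xi+1}$. Then $0=g(r)=l(r_w)$. As $l$ was arbitrary, $r_w\in R_\xi$.

Suppose that $ra=sb\neq0$ with $r,s\in R_{\xi+1}$. The elements $a$ and $b$ are units of degree zero in $G$, so $r$ and $s$ have the same degree. If it is zero, then $r,s\in R_\xi$. If it is positive, then $r_wa=s_wb\neq0$ for some $w$, with $r_w,s_w\in R_\xi$. Both cases contradict (\ref{indep}) at stage $\xi$.

Finally, let $\lambda$ be a limit stage, possibly the last one. Then $Q_\lambda=\bigcup_{\xi<\lambda}Q_\xi$. Successive extensions and unions extend every element of $L_\xi$ to an element of $L_\lambda$. Hence $R_\lambda\cap Q_\xi\subseteq R_\xi$ for all $\xi<\lambda$, and (\ref{indep}) passes to $\lambda$.
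\end{proof}

\begin{corollary}\label{pci}
Over every perfect field there is a right PCI domain that is not left Ore. It is not left PCI. It has no right middle class, but it has a left middle class.
\end{corollary}
\begin{proof}
Apply Theorem \ref{nonore} to the class of all $k$-spaces, and put $R=R(E)$. By Proposition \ref{duality}, $R/I$ is semisimple for every right ideal $I\neq0$. So all singular right modules are semisimple. Since $R$ is nonsingular, the injective hull of $R/I$ is singular, and therefore equals $R/I$. Thus $R$ is right PCI. By Lemma \ref{profile}, its right profile has two elements.

A left PCI domain is left Ore \cite{Faith}, so $R$ is not left PCI. Moreover, $R$ has zero left socle and is not left noetherian. By a theorem of Goodearl \cite[Chapter III]{Goodearl}, a left nonsingular ring whose singular left modules are all semisimple is left noetherian modulo its left socle. Hence the singular left $R$-modules form a Wisbauer class strictly between the semisimple modules and all left modules. By Proposition \ref{source}, this class belongs to the left profile of $R$.
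\end{proof}

\begin{thebibliography}{99}
\bibitem{AHS} L. Angeleri H\"ugel, J. S\'anchez. ``Tilting modules arising from ring epimorphisms''. Algebr. Represent. Theory 14 (2011) 217--246.
\bibitem{AS} P. Aydo\u{g}du, B. Sara\c{c}. ``On artinian rings with restricted class of injectivity domains''. J. Algebra 377 (2013) 49--65.
\bibitem{Cohn} P.M. Cohn. {\it Free ideal rings and localization in general rings}. Cambridge University Press, 2006.
\bibitem{CS} P.M. Cohn, A.H. Schofield. ``Two examples of principal ideal domains''. Bull. London Math. Soc. 17 (1985) 25--28.
\bibitem{Cozzens} J.H. Cozzens. ``Homological properties of the ring of differential polynomials''. Bull. Amer. Math. Soc. 76 (1970) 75--79.
\bibitem{Damiano} R.F. Damiano. ``A right PCI ring is right Noetherian''. Proc. Amer. Math. Soc. 77 (1979) 11--14.
\bibitem{ELS} N. Er, S.R. L\'opez-Permouth, N. S\"okmez. ``Rings whose modules have maximal or minimal injectivity domains''. J. Algebra 330 (2011) 404--417.
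\bibitem{Faith} C. Faith. ``When are proper cyclics injective?'' Pacific J. Math. 45 (1973) 97--112.
\bibitem{Goodearl} K.R. Goodearl. {\it Singular torsion and the splitting properties}. Mem. Amer. Math. Soc. 124, 1972.
\bibitem{JLL} S.K. Jain, T.Y. Lam, A. Leroy. ``Ore extensions and $V$-domains''. In {\it Rings, modules and representations}, Contemp. Math. 480, Amer. Math. Soc., 2009.
\bibitem{LS} S.R. L\'opez-Permouth, J.E. Simental. ``Characterizing rings in terms of the extent of the injectivity and projectivity of their modules''. J. Algebra 362 (2012) 56--69. Numbering follows arXiv:1111.2090.
\bibitem{Prest} M. Prest. {\it Purity, spectra and localisation}. Cambridge University Press, 2009.
\bibitem{Sarac} B. Sara\c{c}. ``On rings whose quasi-injective modules are injective or semisimple''. J. Algebra Appl.
\bibitem{Schofield} A. Schofield. ``Universal localisations of hereditary rings''. arXiv:0708.0257.
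\end{thebibliography}
\end{document}
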